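# Quasi-Exponential Kernels of the XXX and Gaudin Operators from MacMahon's Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak D$ be the universal difference operator of the XXX model on a polynomial $Y(\mathfrak{gl}_N)$-module, and $\mathcal D$ the universal differential operator of the Gaudin model on a tensor product of polynomial $\mathfrak{gl}_N$-modules. Mukhin, Tarasov and Varchenko showed that the kernels of both operators are generated by quasi-exponentials. We give a short proof by writing the solutions down. They are derivatives, with respect to the twist matrix, of one solution of a scalar equation with constant coefficients.

## 1 Introduction

The transfer matrices of a $\mathfrak{gl}_N$ Gaudin or XXX model can be assembled into a single differential or difference operator of order $N$. Its coefficients have poles, and yet it has a full system of entire, elementary solutions. This is the main result of [MTV]. In this paper we deduce it from an explicit formula for the solutions.

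Let $e_{ab}$ be the matrix units in $\mathfrak{gl}_N$. Let $M=M_1\otimes\dots\otimes M_n$, where each $M_j$ is an irreducible $\mathfrak{gl}_N$-module whose highest weight is a partition. The corresponding representation $\rho_j:GL_N\to GL(M_j)$ is polynomial in the matrix entries. Take a complex $N\times N$ matrix $K$ and complex numbers $z_1,\dots,z_n$, not necessarily distinct. For a matrix $X$ with noncommuting entries, put $\operatorname{rdet}X=\sum_\sigma(-1)^\sigma X_{1\sigma_1}\cdots X_{N\sigma_N}$. The *universal differential operator* of [T] is
$$
\mathcal D=\operatorname{rdet}\Bigl(\delta_{ab}\,\partial_u-K_{ab}-\sum_{j=1}^n\frac{e^{(j)}_{ba}}{u-z_j}\Bigr)_{a,b=1}^N ,
$$
where $e_{ba}^{(j)}$ acts in $M_j$.

**Theorem 1.1** ([MTV]). *Every $M$-valued solution of $\mathcal Df=0$ has the form $\sum_\lambda e^{\lambda u}p_\lambda(u)$, where $\lambda$ runs over the eigenvalues of $K$ and the $p_\lambda$ are polynomials. For $K=0$, all solutions are polynomials.*

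We shall see that the solutions are spanned by the columns of
$$
G(u,t)=\frac{(u-t)^{N-1}}{(N-1)!}\int_{|\xi|=1}e^{(u-t)\,\xi^*K\xi}\;\bigotimes_{j=1}^n\rho_j\Bigl(1+\frac{u-t}{t-z_j}\,\xi\xi^*\Bigr)\,d\xi \tag{1.1}
$$
and of its derivatives in $t$. Here $\xi\in\mathbb C^N$ is a column, $\xi^*$ is the conjugate row, and $d\xi$ is the invariant probability measure on the sphere.

The XXX counterpart is Theorem 4.3. As in [MTV], it covers all polynomial Yangian modules and all invertible twists. The further results of [MTV] on degrees and local behavior are derived there from these two theorems, and we do not revisit them.

The case $K=0$ of Theorem 1.1 was conjectured by Chervov and Talalaev and first proved in [MTV1]. The proof in [MTV] has four parts: the Bethe ansatz for higher transfer matrices [MTV2], a description of the kernels of the resulting scalar operators, completeness of the Bethe ansatz for generic parameters, and a passage to the limit. We use none of these, nor the commutativity of the transfer matrices. Our tool is MacMahon's identity for Manin matrices, which we prove in a few lines. The only fact about Yangians that we quote is that an irreducible module is determined by its highest weight.

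The closest earlier argument is Purbhoo's [P], for $K=0$. He starts from the expression of $\mathcal D$ through the symmetric group [MTV3]. By analyzing factorizations of permutations, he shows that $\mathcal D$ is inverted, up to a power of $\partial_u$, by an operator built from symmetrizers. Karp and Purbhoo [KP] express a basis of solutions through these symmetrizers, and (1.1) may be regarded as an integral version of their construction with an arbitrary twist.

Differentiating characters with respect to the twist is an idea of Kazakov and Vieira [KV]. For twists with distinct eigenvalues, Kazakov, Leurent and Tsuboi [KLT] obtain Baxter operators as residues of such derivatives. The Gaudin version is developed in [ALTZ] and related to $\mathcal D$ in [KMT]. Those papers treat vector representations by means of Hirota equations and determinant formulae, which we do not need. Our contribution is formula (1.1) and the short route from these known ideas to the theorems in full generality.

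Section 2 contains two remarks on quasi-exponentials. Section 3 proves MacMahon's identity. Sections 4 and 5 treat the XXX and Gaudin models and are independent of each other.

## 2 Remarks on quasi-exponentials

A *quasi-exponential* is a finite sum of exponentials multiplied by polynomials, which may be vector-valued. Whenever we write $\lambda^u$, a logarithm of $\lambda$ is fixed.

For a complex $N\times N$ matrix $A$, set
$$
\varphi(r,A)=\frac1{2\pi i}\oint\frac{e^{rx}\,dx}{\det(x-A)},\qquad
\psi(r,A)=\frac1{2\pi i}\oint\frac{x^{r+N-1}\,dx}{\det(x-A)} .
$$
The contour consists of small circles around the distinct eigenvalues of $A$, and stays fixed when $A$ varies slightly. For $\psi$ we assume that $A$ is invertible and use near each eigenvalue the chosen branch of the logarithm.

**Lemma 2.1.** *The partial derivatives of $\varphi$ and $\psi$ of any order in the entries of $A$ have the forms $\sum_\lambda e^{\lambda r}p_\lambda(r)$ and $\sum_\lambda\lambda^rp_\lambda(r)$, respectively. Here $\lambda$ runs over the eigenvalues of $A$ and the $p_\lambda$ are polynomials.*

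*Proof.* A derivative of $\det(x-A)^{-1}$ is rational in $x$, with poles only at the eigenvalues. Differentiate under the integral and take residues. ∎

**Lemma 2.2.** *Let $f(u)=\sum_\lambda\lambda^uq_\lambda(u)$ be a finite sum with distinct nonzero $\lambda$ and rational $q_\lambda$. If for some $t$ we have $f(t+m)=0$ for all large integers $m$, then $f=0$.*

*Proof.* Clear the denominators and use the linear independence of the sequences $m^k\lambda^m$. ∎

## 3 MacMahon's identity

### 3.1 Manin matrices and Gaussian means

**3.1.1.** Let $Y$ be an $N\times N$ matrix over an associative unital $\mathbb C$-algebra $\mathcal A$. We call $Y$ a *Manin matrix* if for every row $\eta\in\mathbb C^N$ the entries of the row $\eta Y$ commute with each other. This is the transpose of the convention in [CF]. If $Y$ is a Manin matrix, then so are $1-sY$ for a central variable $s$, and $QY$ for a complex matrix $Q$.

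**3.1.2.** For a polynomial $F$ in $\xi,\bar\xi$ with coefficients in $\mathcal A$, let $\langle F\rangle$ be its integral over $\mathbb C^N$ with the weight $\pi^{-N}e^{-|\xi|^2}$. Integration by parts gives
$$
\langle\bar\xi_bF\rangle=\langle\partial F/\partial\xi_b\rangle . \tag{3.1}
$$
For $m\ge0$, set
$$
h_m(Y)=\frac1{m!}\bigl\langle(\xi^*Y\xi)^m\bigr\rangle=\binom{m+N-1}{m}\int_{|\xi|=1}(\xi^*Y\xi)^m\,d\xi . \tag{3.2}
$$
The two expressions agree because $\langle|\xi|^{2m}\rangle=(m+N-1)!/(N-1)!$. For $m<0$, set $h_m(Y)=0$.

### 3.2 The identity

**Theorem 3.1.** *For a Manin matrix $Y$, we have in $\mathcal A[[s]]$*
$$
\operatorname{rdet}(1-sY)\,\sum_{m\ge0}h_m(Y)\,s^m=1 .
$$

This is a form of the theorem of Garoufalidis, Lê and Zeilberger [GLZ]; see also [CF, MR]. Cramer's rule (3.3) below is standard [CF]. For commuting entries the integrals (3.2) are classical; see, for example, [IAM].

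*Proof.* Put $X=1-sY$, $D=\operatorname{rdet}X$, $E=\exp(s\,\xi^*Y\xi)$ and $H=\langle E\rangle$. We must show that $DH=1$. A prime will denote $d/ds$.

Let $\theta_1,\dots,\theta_N$ be Grassmann variables commuting with $\mathcal A[s]$, and let $\omega_a=\sum_bX_{ab}\theta_b$. Since the entries of $\eta X$ commute, $(\sum_a\eta_a\omega_a)^2=0$ for all $\eta$. Thus the $\omega_a$ anticommute. Also $\omega_1\cdots\omega_N=D\,\theta_1\cdots\theta_N$. Define $C_{cb}$ by
$$
(-1)^{N-c}\,\omega_1\cdots\widehat{\omega_c}\cdots\omega_N\,\theta_b=C_{cb}\,\theta_1\cdots\theta_N .
$$
Multiplying on the right by $X_{ab}$ and summing over $b$, we get
$$
\sum_bC_{cb}X_{ab}=\delta_{ac}D . \tag{3.3}
$$
The element $C_{cc}$ is the row determinant of $X$ with row and column $c$ removed. In the expansion $D=\sum_I(-s)^{|I|}\operatorname{rdet}Y_I$ over principal submatrices, $C_{cc}$ is therefore the sum of the terms with $c\notin I$. Hence $\sum_cC_{cc}=ND-sD'$.

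The entries of $\xi^*Y$ commute, so $\partial E/\partial\xi_b=s\,(\xi^*Y)_bE$. By (3.1),
$$
\sum_aX_{ab}\langle\bar\xi_a\xi_cE\rangle=\langle\bar\xi_b\xi_cE\rangle-\langle\xi_c\,\partial E/\partial\xi_b\rangle=\delta_{bc}H .
$$
Multiply on the left by $C_{cb}$ and sum over $b,c$. By (3.3), the result is
$$
D\,\langle|\xi|^2E\rangle=(ND-sD')H .
$$
On the other hand, (3.1) and Euler's formula give $\langle|\xi|^2E\rangle=\sum_c\langle\partial(\xi_cE)/\partial\xi_c\rangle=NH+sH'$. Thus $(DH)'=0$, while $DH=1$ at $s=0$. ∎

**Corollary 3.2.** *For a complex matrix $A$, invertible in the first formula, and integers $m>-N$,*
$$
\psi(m,A)=h_m(A),\qquad \varphi(r,A)=\frac{r^{N-1}}{(N-1)!}\int_{|\xi|=1}e^{r\,\xi^*A\xi}\,d\xi .
$$

*Proof.* The numerators $x^{m+N-1}$ and $e^{rx}$ are entire, so we may integrate over one large circle. There $\det(x-A)^{-1}=\sum_{k\ge0}h_k(A)x^{-k-N}$ by Theorem 3.1. This gives the first formula, and also $\varphi(r,A)=\sum_{k\ge0}h_k(A)\,r^{k+N-1}/(k+N-1)!$. Now use (3.2). ∎

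## 4 The kernel in the XXX case

### 4.1 Polynomial modules over the Yangian

**4.1.1.** We use the conventions of [MTV]. The Yangian $Y(\mathfrak{gl}_N)$ is generated by the coefficients of series $T_{ab}(u)=\delta_{ab}+O(u^{-1})$ subject to
$$
(u-v)\,[T_{ab}(u),T_{cd}(v)]=T_{cb}(v)T_{ad}(u)-T_{cb}(u)T_{ad}(v). \tag{4.1}
$$
Its coproduct is $T_{ab}(u)\mapsto\sum_cT_{cb}(u)\otimes T_{ac}(u)$. A $\mathfrak{gl}_N$-module $U$ gives the evaluation module $U(z)$, on which $T_{ab}(u)=\delta_{ab}+e_{ba}/(u-z)$.

Let $P_{ik}$ be the flip of two tensor factors $\mathbb C^N$, and $R_{ik}(u)=1+P_{ik}/u$. On the module
$$
W=\mathbb C^N(z_1)\otimes\dots\otimes\mathbb C^N(z_n) \tag{4.2}
$$
the matrix $T(u)=(T_{ab}(u))$ equals $R_{0n}(u-z_n)\cdots R_{01}(u-z_1)$, where the factor $0$ carries the matrix indices.

**Lemma 4.1.** *Let $\varepsilon=\pm1$. Let $S$ be an operator with $SP_{ik}=\varepsilon S$ for $1\le i<k\le m$. Then*
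$$
S\,R_{0m}\bigl(x+(m-1)\varepsilon\bigr)\cdots R_{02}(x+\varepsilon)\,R_{01}(x)=S\Bigl(1+\frac{P_{01}+\dots+P_{0m}}x\Bigr).
$$

This is the fusion formula of [KRS].

*Proof.* Put $\Sigma=P_{02}+\dots+P_{0m}$. By induction on $m$, the left side is $S\bigl(1+\frac{\Sigma}{x+\varepsilon}\bigr)\bigl(1+\frac{P_{01}}x\bigr)$. Since $P_{0i}P_{01}=P_{1i}P_{0i}$ for $i\ge2$, we have $S\Sigma P_{01}=\varepsilon S\Sigma$. Expanding the product gives the right side. ∎

**4.1.2.** An irreducible finite-dimensional module contains a nonzero vector $v$, unique up to scale, with $T_{ab}(u)v=0$ for $a>b$ and $T_{aa}(u)v=c_a(u)v$. The highest weight $(c_1,\dots,c_N)$ determines the module; see [Mo, Section 3.2], where $t_{ab}=T_{ba}$.

Put $c_{N+1}=1$. The irreducible module is *polynomial* if $c_a(u)/c_{a+1}(u)=p_a(u+1)/p_a(u)$ for some monic polynomials $p_1,\dots,p_N$. A general *polynomial module* is a finite direct sum of tensor products of such modules.

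**Lemma 4.2.** *A tensor product of irreducible polynomial modules is a subquotient of a module (4.2).*

This fact is standard, and we recall the argument.

*Proof.* Subquotients of modules (4.2) form a class closed under tensor products and subquotients. By Lemma 4.1 with $\varepsilon=-1$, antisymmetrization is a module map from $\mathbb C^N(z)\otimes\dots\otimes\mathbb C^N(z+k-1)$ onto $(\wedge^k\mathbb C^N)(z)$. So the latter module is in the class. Its highest weight has $c_a=(u-z+1)/(u-z)$ for $a\le k$ and $c_a=1$ for $a>k$.

Given an irreducible polynomial module $V$, form the tensor product of the modules $(\wedge^k\mathbb C^N)(z)$ over all $k$ and all roots $z$ of $p_k$, with multiplicity. By the coproduct formula, the product of their highest vectors is a highest vector with the same weight as that of $V$. The submodule it generates has $V$ as a quotient. ∎

### 4.2 The main result in the XXX case

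Let $V$ be a polynomial module and $Q\in GL_N$. By Lemma 4.2, the $T_{ab}(u)$ act on $V$ as rational functions. With $(\tau f)(u)=f(u+1)$, the *universal difference operator* is
$$
\mathfrak D=\operatorname{rdet}\bigl(1-QT(u)\tau^{-1}\bigr)=\sum_{k=0}^N(-1)^k\,\mathfrak T_k(u)\,\tau^{-k}.
$$

**Theorem 4.3** ([MTV]). *The equation $\mathfrak Df=0$ has $N\dim V$ solutions with values in $V$ that are linearly independent over the field of one-periodic meromorphic functions and have the form $\sum_\lambda\lambda^up_\lambda(u)$. Here $\lambda$ runs over the eigenvalues of $Q$ and the $p_\lambda$ are polynomials.*

### 4.3 Proof of Theorem 4.3

Direct summands can be treated separately, so we assume that $V$ is a subquotient of a module $W$ as in (4.2). Fix $t$ outside the sets $z_j+\mathbb Z$. Then $T(u)$ is regular on $t+\mathbb Z$.

**4.3.1.** The matrix $Y=QT(u)\tau^{-1}$ is a Manin matrix, as observed in [CF]. Indeed, for a row $\eta$ put $y_b(u)=\sum_a\eta_aT_{ab}(u)$. Relation (4.1) at $v=u-1$ gives
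$$
2\,y_b(u)\,y_d(u-1)=y_b(u-1)\,y_d(u)+y_d(u-1)\,y_b(u).
$$
The right side is symmetric in $b,d$, so the operators $y_b(u)\tau^{-1}$ commute.

We have $h_m(Y)=H_m(u)\tau^{-m}$, where $H_m=0$ for $m<0$, $H_0=1$, and
$$
H_m(u)=\frac1{m!}\bigl\langle(\xi^*QT(u)\xi)\,(\xi^*QT(u-1)\xi)\cdots(\xi^*QT(u-m+1)\xi)\bigr\rangle .
$$
Theorem 3.1 says that
$$
\sum_{k=0}^N(-1)^k\,\mathfrak T_k(u)\,H_{m-k}(u-k)=0,\qquad m\ge1 . \tag{4.3}
$$

**Lemma 4.4.** *There is an $\operatorname{End}(V)$-valued function $G_t(u)$ of the form $\sum_\lambda\lambda^up_\lambda(u)$, with $\lambda$ running over the eigenvalues of $Q$, such that $G_t(t+m)=H_m(t+m)$ for all integers $m>-N$.*

*Proof.* It suffices to treat $V=W$. Indeed, let $V=W'/W''$. Choose a linear section $\iota:V\to W'$ and a linear extension $\pi:W\to V$ of the quotient map. Then $H_m|_V=\pi\,H_m|_W\,\iota$, so $\pi G_t\iota$ serves for $V$.

Let $m\ge1$. Take $m$ auxiliary copies of $\mathbb C^N$. Let $S$ be their symmetrizer, and $T_i(u)$ the matrix $T(u)$ in the $i$-th copy. Let $\Omega_j$ be the sum of the $m$ flips of an auxiliary copy with the $j$-th factor of $W$. It commutes with $S$.

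The product $T_m(t+m)\cdots T_1(t+1)$ consists of $mn$ factors $R$. Those acting in disjoint pairs of spaces commute, so we may group them by $j$. Applying Lemma 4.1 with $\varepsilon=1$ to each group, we get
$$
S\,T_m(t+m)\cdots T_1(t+1)=S\Bigl(1+\frac{\Omega_n}{t+1-z_n}\Bigr)\cdots\Bigl(1+\frac{\Omega_1}{t+1-z_1}\Bigr). \tag{4.4}
$$

As in [KV], regard the entries of $Q$ as variables and set
$$
\nabla_j=\sum_{a,b,c}e^{(j)}_{ba}\,Q_{ca}\frac{\partial}{\partial Q_{cb}},\qquad
\mathsf P_t=\Bigl(1+\frac{\nabla_n}{t+1-z_n}\Bigr)\cdots\Bigl(1+\frac{\nabla_1}{t+1-z_1}\Bigr).
$$
The vector field $\sum_cQ_{ca}\,\partial/\partial Q_{cb}$ sends $Q$ to $Qe_{ab}$. Hence, with $Q^{\otimes m}$ acting in the auxiliary copies, $\nabla_j(Q^{\otimes m}B)=Q^{\otimes m}\Omega_jB$ for any operator $B$ independent of $Q$.

Multiply (4.4) on the left by $(\xi^*Q)^{\otimes m}$, which absorbs $S$, and on the right by $\xi^{\otimes m}$. We obtain
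$$
(\xi^*QT(t+m)\xi)\cdots(\xi^*QT(t+1)\xi)=\mathsf P_t\,(\xi^*Q\xi)^m .
$$
Taking means gives $H_m(t+m)=\mathsf P_t\,h_m(Q)$, which also holds trivially for $m\le0$. The operator $\mathsf P_t$ does not depend on $m$. By Lemma 2.1 and Corollary 3.2, the function
$$
G_t(u)=\mathsf P_t\,\psi(u-t,Q)
$$
has the required properties. ∎

**4.3.2.** By Lemma 4.4 and (4.3), the function $\mathfrak DG_t$ vanishes at $u=t+m$ for all $m\ge1$. By Lemma 2.2, it is zero. The same applies with $t+i$ in place of $t$. Thus the $N\dim V$ columns of $G_t,G_{t+1},\dots,G_{t+N-1}$ are solutions of the required form.

A linear relation among them with one-periodic coefficients gives a null vector of the block matrix $\bigl(G_{t+i}(u+k)\bigr)_{k,i=0}^{N-1}$. At $u=t$ the blocks are $H_{k-i}(t+k)$, so the matrix is unitriangular there. Its determinant is therefore a nonzero entire function, and the relation is trivial. Theorem 4.3 is proved. ∎

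## 5 The kernel in the Gaudin case

### 5.1 The Manin matrix

In the notation of Section 1, we have $\mathcal D=\operatorname{rdet}(-Y)$, where
$$
Y_{ab}=K_{ab}+\sum_{j=1}^n\frac{e^{(j)}_{ba}}{u-z_j}-\delta_{ab}\,\partial_u .
$$
This is again a Manin matrix [CF]. Indeed, for a row $\eta$ put $x_b=\sum_a\eta_ae_{ba}$. Then $[x_b,x_d]=\eta_dx_b-\eta_bx_d$, and hence
$$
[(\eta Y)_b,(\eta Y)_d]=\sum_{j=1}^n\frac{\bigl([x_b,x_d]+\eta_bx_d-\eta_dx_b\bigr)^{(j)}}{(u-z_j)^2}=0 .
$$

### 5.2 The main result in the Gaudin case

**Theorem 5.1.** *Let $G(u,t)$ be given by (1.1), with $t\ne z_1,\dots,z_n$. Then:*

(i) *$\mathcal DG=0$;*

(ii) *as functions of $u$, the function $G$ and its derivatives in $t$ have the form $\sum_\lambda e^{\lambda u}p_\lambda(u)$, where $\lambda$ runs over the eigenvalues of $K$ and the $p_\lambda$ are polynomials;*

(iii) *the columns of $G,\partial_tG,\dots,\partial_t^{N-1}G$ form a basis of solutions of $\mathcal Df=0$.*

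Theorem 1.1 follows from parts (ii) and (iii).

*Proof.* (i) For $|\xi|=1$, the matrix $\Pi=\xi\xi^*=\sum_{a,b}\bar\xi_a\xi_b\,e_{ba}$ is a projector. Therefore
$$
1+\frac{u-t}{t-z_j}\,\Pi=(1-\Pi)+\frac{u-z_j}{t-z_j}\,\Pi
$$
has logarithmic derivative $\Pi/(u-z_j)$ in $u$. So the integrand $g(u,t)$ in (1.1) satisfies
$$
\partial_ug=\Bigl(\xi^*K\xi+\sum_j\frac{\Pi^{(j)}}{u-z_j}\Bigr)g,\qquad g(t,t)=\mathbf 1 ,
$$
where $\mathbf 1$ is the identity of $M$.

Pass from the variables $(u,t)$ to $(u,r)$, where $r=u-t$. This replaces $\partial_u$ by $\partial_u+\partial_r$. The equation for $g$ becomes $\partial_rg=(\xi^*Y\xi)\,g$, and $\mathcal D$ becomes $\operatorname{rdet}(\partial_r-Y)$. In both expressions the derivative $\partial_u$ inside $Y$ is now taken at fixed $r$.

For $u\ne z_1,\dots,z_n$, the Taylor series of $g$ at $r=0$ is thus $\sum_m\frac{r^m}{m!}(\xi^*Y\xi)^m\mathbf 1$, where the operators are applied to the constant function $\mathbf 1$. By (3.2), the Taylor series of $G$ is
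$$
G=\sum_{m\ge0}\frac{r^{m+N-1}}{(m+N-1)!}\;h_m(Y)\,\mathbf 1 .
$$
Write $\operatorname{rdet}(1-sY)=\sum_kD_ks^k$. Since $\partial_r$ commutes with the entries of $Y$, we have $\operatorname{rdet}(\partial_r-Y)=\sum_kD_k\partial_r^{N-k}$. Theorem 3.1 now gives
$$
\operatorname{rdet}(\partial_r-Y)\,G=\sum_{l\ge1}\frac{r^{l-1}}{(l-1)!}\sum_{k=0}^ND_k\,h_{l-k}(Y)\,\mathbf 1=0 .
$$
Hence $\mathcal DG=0$ for $u$ near $t$, and everywhere by analytic continuation.

(ii) Let $\nabla$ be the matrix with commuting entries $\nabla_{ba}=\partial/\partial K_{ab}$. On $e^{(u-t)\xi^*K\xi}$, the entry $\nabla_{ba}$ acts as multiplication by $(u-t)\Pi_{ba}$. Since the $\rho_j$ are polynomial, Corollary 3.2 turns (1.1) into
$$
G(u,t)=\Bigl[\,\bigotimes_{j=1}^n\rho_j\Bigl(1+\frac{\nabla}{t-z_j}\Bigr)\Bigr]\varphi(u-t,K). \tag{5.1}
$$
This is a finite sum of derivatives of $\varphi(u-t,K)$ in $K$, with coefficients rational in $t$ and independent of $u$. The claim follows from Lemma 2.1.

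(iii) The operator $\mathcal D$ does not involve $t$, so $\mathcal D\,\partial_t^iG=0$. By (1.1), for $0\le i\le N-1$,
$$
\partial_t^iG=(-1)^i\frac{(u-t)^{N-1-i}}{(N-1-i)!}\,\mathbf 1+O\bigl((u-t)^{N-i}\bigr).
$$
Hence the $N\dim M$ columns are linearly independent. They form a basis, because $\mathcal D$ is monic of order $N$ and regular at $t$. ∎

**Example 5.2.** Let $N=2$, $n=1$, $M=\mathbb C^2$, $z_1=0$, and let $K=e_{12}$ be a nilpotent twist. Then $\mathcal D=\partial_u^2-u^{-1}\partial_u-u^{-1}e_{12}$, and (5.1) gives the polynomial solution
$$
G(u,t)=\frac{u^2-t^2}{2t}+\frac{(u-t)^3}{6t}\,e_{12}.
$$
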